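\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Int}{\operatorname{Int}}
\begin{document}
\title{Knotted tori as connected sums:\\ a short proof of the finiteness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note deals with the question of when a manifold has only finitely many
embeddings in $S^m$ up to isotopy. All embeddings and isotopies are smooth.
For spheres the question was settled by Haefliger in 1966:

\smallskip
\noindent{\bf Theorem 1.} [7; Corollary 6.7] {\it Let $m>q+2$. There are infinitely
many isotopy classes of embeddings $S^q\to S^m$ precisely when $4$ divides $q+1$
and $m<3q/2+2$.}
\smallskip

In the same year he treated links [8]. The next case is that of {\it knotted
tori}, that is, embeddings $S^p\times S^q\to S^m$. In the metastable range
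$m\ge p+3q/2+2$ they were studied by A.~Skopenkov [13]. Our purpose is to give a
short proof of the following result of Cencelj, Repov\v s and M.~Skopenkov, which
goes below that range.

\smallskip
\noindent{\bf Theorem 2.} [2], [3] {\it Let $p+4q/3+2<m<p+3q/2+2$ and $m>2p+q+2$.
There are infinitely many isotopy classes of embeddings $S^p\times S^q\to S^m$ if
and only if $4$ divides $q+1$ or $p+q+1$.}
\smallskip

The original proof, sketched in [2] and completed in [3], uses almost embeddings,
a $\beta$-invariant and surgery on double points. A second proof, valid in a wider
range, is due to M.~Skopenkov [15] and is the closest to ours. It rests on a group
structure on knotted tori [14], on a long exact sequence relating this group to
links and framed knots, and on the rational classification of links [4]. (Embedding
calculus gives another approach to such questions [6].)

We need neither a group structure nor an exact sequence for tori. For finiteness
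we cut a single torus into a framed link by a direct construction. For infiniteness
we write down explicit tori and distinguish them by a Pontryagin class.
Beyond textbook topology we quote only Haefliger's theorems on knots and links,
on which [15] also depends, and the existence of Brieskorn's knots.

We fix some notation. Put
$$T=S^p\times S^q,\qquad U=D^{p+1}\times S^q,\qquad n=p+q,\qquad c=m-n,\qquad a=c-2.$$
The hypotheses of Theorem 2 then read
$$p<a,\qquad 2a<q<3a. \eqno(1)$$
In particular $c\ge p+3$ and $q\ge5$. The case $p=0$ is allowed. Choose
$u\in S^p$ and $v\in S^q$. As in [2], we call $S^p\times v$ the {\it meridian} and
$u\times S^q$ the {\it parallel}. Let $V_{k,l}$ be the Stiefel manifold of
$l$-frames in $\R^k$.

For an embedding $F\sqcup g:U\sqcup S^n\to S^m$ let $F\#g:T\to S^m$ be the embedded
connected sum of $F|_T$ and $g$. (If $p=0$, the tube is attached to the component
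of $T$ that does not contain the parallel.) For $c\ge3$ the class of $F\#g$ depends
only on the isotopy class of $F\sqcup g$. Indeed, the core arc of the tube is unique
up to isotopy by general position, and it determines the tube because
$\pi_1(V_{m-1,n})=0$. The main lemma says that there are no other tori.

\smallskip
\noindent{\bf Lemma 3.} {\it Let $p<q$ and $m>2p+q+2$. Then every embedding
$f:T\to S^m$ is isotopic to $F\#g$ for some embedding
$F\sqcup g:U\sqcup S^n\to S^m$.}
\smallskip

Connected sums of this kind are used in [14] and [15], and the statement of Lemma~3
can be extracted from the exact sequences there. Our contribution is its direct
proof. The key to that proof, which also serves to distinguish our examples, is the
following property of the complement.

\smallskip
\noindent{\bf Lemma 4.} {\it Let $p<q$ and $m>2p+q+2$. Let $f:T\to S^m$ be an
embedding, let $X=S^m-fT$, and let $\mu:S^{c-1}\to X$ be a small normal sphere at
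$f(u,v)$. Then $\mu_*:\pi_i(S^{c-1})\to\pi_i(X)$ is injective for $i\le q$.}
\smallskip

Next we recall Haefliger's theorem on links. Let $x$ and $y$ be the inclusions of
the first and the second sphere in $W=S^{m-n-1}\vee S^{m-q-1}$. For $i=0,1$ let
$\Lambda_i$ be the group of pairs $(\alpha,\beta)\in\pi_{n+i}(W)\oplus\pi_{q+i}(W)$
such that the retraction of $W$ to the first sphere kills $\alpha$ and the
retraction to the second kills $\beta$. Let $\Pi_i\subset\pi_{m-2+i}(W)$ be the
subgroup killed by both retractions. Define $w_i:\Lambda_i\to\Pi_i$ by the Whitehead
products $w_i(\alpha,\beta)=[\alpha,x]+[\beta,y]$.

\smallskip
\noindent{\bf Theorem 5.} [8; 1.3 and 2.4] (see also [4; \S\S1.1, 2.1]) {\it Let
$n,q\le m-3$. The isotopy classes of links $S^n\sqcup S^q\to S^m$ form an abelian
group. It is the direct sum of the groups of knots $S^n\to S^m$ and $S^q\to S^m$
and of a group $E$ that fits into an exact sequence}
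$$\Lambda_1\xrightarrow{w_1}\Pi_1\to E\to\Lambda_0\xrightarrow{w_0}\Pi_0.$$

We first deduce Theorem 2 and then prove the two lemmas.

\medskip
{\bf Proof} of the ``only if'' part of Theorem 2. Suppose that $4$ divides neither
$q+1$ nor $n+1$. By Lemma 3 it suffices to show that there are finitely many classes
of embeddings $U\sqcup S^n\to S^m$. Shrinking $D^{p+1}$, we see that such a class is
determined by the link $(0\times S^q)\sqcup S^n\to S^m$ together with a homotopy
class of normal $(p+1)$-frame fields on $0\times S^q$.

\smallskip
{\it The frame fields.} For a given link these are sections of a bundle over $S^q$
with connected fibre $V_{m-q,p+1}$. So they form at most $|\pi_q(V_{m-q,p+1})|$
homotopy classes. The fibre is an iterated bundle of spheres $S^d$ with
$d\le a+p+1<q$. By Serre's theorem [12], for $d<q$ the group $\pi_q(S^d)$ is finite
unless $d$ is even and $q=2d-1$. This would make $q+1$ divisible by $4$. Hence
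$\pi_q(V_{m-q,p+1})$ is finite.

\smallskip
{\it The links.} Both groups of knots in Theorem 5 are finite by Theorem 1. The
groups $\Lambda_i$ and $\Pi_i$ are finitely generated. So it suffices to check that
over $\Q$ the map $w_1$ is surjective and $w_0$ is injective. By Hilton's theorem
[9], $\bigoplus_d\pi_{d+1}(W)\otimes\Q$, graded by $d$, is the free graded Lie
algebra on $x$ and $y$, which have degrees $a$ and $a+p$.

The space $\Pi_1\otimes\Q$ is spanned by brackets $[\alpha,x]$ and $[\beta,y]$ that
contain both letters. Thus $w_1\otimes\Q$ is surjective, as was observed in [4].

Now let $(\alpha,\beta)\in\Lambda_0\otimes\Q$. Then $\alpha$ is a combination of
brackets of degree $p+q-1$ containing $y$, and $\beta$ is a combination of brackets
of degree $q-1$ containing $x$. Single letters do not occur, since $a<q-1$. Brackets
of three or more letters do not occur, since $3a>q$ and $3a+p>p+q$. If $[x,x]$ is
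nonzero and occurs in $\beta$, then $a$ is odd and $q+1=2a+2$ is divisible by $4$.
In the same way, a nonzero $[y,y]$ in $\alpha$ would make $n+1=2(a+p)+2$ divisible
by $4$. So $\alpha$ and $\beta$ are multiples of $[x,y]$. Expansion in the tensor
algebra shows that $[[x,y],x]$ and $[[x,y],y]$ are linearly independent. Hence
$w_0\otimes\Q$ is injective. $\square$

\medskip
{\bf Proof} of the ``if'' part of Theorem 2. By general position we may work in
$\R^m$ instead of $S^m$. Let $4j$ be $q+1$ or $n+1$; then $j\ge2$.

\smallskip
{\it The invariant.} Let $Q$ be a closed connected oriented $(4j-1)$-manifold. A map
$\gamma:Q\to GL_k(\R)$ is the clutching function of a bundle over the suspension of
$Q$. Let $\ell(\gamma)$ be the value of the $j$-th Pontryagin class of this bundle
on the fundamental class. This number is unchanged by homotopy and stabilization.
Cup products vanish in a suspension, and in rank $2j$ our class is the square of the
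Euler class. Therefore
$$\ell(\gamma\gamma')=\ell(\gamma)+\ell(\gamma'),\qquad
\ell(\gamma)=0\ \text{ if $\gamma$ deforms into }GL_{2j}(\R). \eqno(2)$$

The inclusions $S^d\subset\R^{d+1}$ give stable trivializations of the tangent
bundles of spheres and of $T$. So an embedding $f$ of one of these manifolds with a
normal framing $\xi$ has a {\it Gauss map} $df\oplus\xi$, with values in the stable
general linear group.

\smallskip
{\it The knots.} There are embeddings $K_r:S^{4j-1}\to\R^{4j+1}$, $r=1,2,\dots$,
bounding compact oriented hypersurfaces $M_r$ whose signatures have distinct
absolute values. Indeed, by Brieskorn [1] the link of the singularity
$z_0^3+z_1^{6k-1}+z_2^2+\dots+z_{2j}^2$ bounds a Milnor fibre of signature $\pm8k$,
and is diffeomorphic to $S^{4j-1}$ for infinitely many $k$.

Frame $K_r$ by its normal in $M_r$ and the normal to $M_r$, and let $\gamma_r$ be
the Gauss map. The stable tangent bundle of $M_r\cup D^{4j}$ is trivialized over
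each of the two pieces, and the trivializations differ by $\gamma_r$. So its lower
Pontryagin classes vanish. By Hirzebruch's signature theorem, $|\ell(\gamma_r)|$ is a
fixed nonzero multiple of $|\operatorname{sign}M_r|$. Hence the numbers
$|\ell(\gamma_r)|$ are distinct. This computation is due to Hughes and Melvin [10];
see also [5].

\smallskip
{\it The tori.} In each of the two cases below we define a submanifold $Q\subset T$
and embeddings $f_r:T\to\R^m$ with normal framings $\xi_r$. Their Gauss maps
$\Gamma_r$ will have distinct values of $\ell(\Gamma_r|_Q)$. Suppose that $f_r$ is
isotopic to $f_{r'}$. An ambient isotopy carries $\xi_r$ to a framing $\xi_{r'}h$ of
$f_{r'}$, where $h:T\to GL_c(\R)$. By (2),
$$\ell(\Gamma_r|_Q)=\ell(\Gamma_{r'}|_Q)+\ell(h|_Q).$$
To conclude that $r=r'$, it suffices to deform $h|_Q$ into $GL_{2j}(\R)$.

\smallskip
{\it Case 1: $n+1=4j$ and $p\ge1$.} Put $Q=T$. Take the standard framed torus in
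$\R^{n+1}\subset\R^{n+2}$, tie the framed knot $K_r$ in a small disc of it, and
include $\R^{n+2}$ in $\R^m$. This defines $(f_r,\xi_r)$. The Gauss map has been
changed only on the disc, by the class of $\gamma_r$. So
$\ell(\Gamma_r)=\mathrm{const}\pm\ell(\gamma_r)$. By (1) we have $2a<q\le4j-2$, that
is, $c\le2j$. Thus $h$ already takes values in $GL_{2j}(\R)$.

\smallskip
{\it Case 2: $q+1=4j$.} This includes the case $n+1=4j$, $p=0$. Let $Q$ be the
parallel, and put
$$f_r(s,t)=(s,K_r(t))\in\R^{p+1}\times\R^{q+2}\subset\R^m.$$
Let $\xi_r$ consist of the vector $(s,0)$, followed by the framing of $K_r$ and by
constant vectors. Up to constant matrices, $\Gamma_r|_Q$ is the stabilization of
$\gamma_r$. So $\ell(\Gamma_r|_Q)=\pm\ell(\gamma_r)$.

Push $f_rQ$ off along the first vector of $\xi_r$. The result lies in the affine
subspace $(1+\varepsilon)u\times\R^{q+2}$, which misses $f_rT$. So it is
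null-homotopic in the complement of $f_rT$. This holds for every $r$ and is preserved
by ambient isotopy. Hence the push-offs of $f_{r'}Q$ along the first vectors of
$\xi_{r'}$ and of $\xi_{r'}h$ are both null-homotopic in the complement of $f_{r'}T$.
In the normal sphere bundle $Q\times S^{c-1}$ they differ by the class
$e\in\pi_q(S^{c-1})$ of the normalized first column of $h|_Q$. Thus $\mu_*e=0$, and
$e=0$ by Lemma~4. By the covering homotopy property, $h|_Q$ deforms into
$GL_{c-1}(\R)$. Finally, $2a<q=4j-1$ gives $c-1\le2j$. $\square$

\medskip
{\bf Proof} of Lemma 4. Recall that $c\ge p+3$. The normal bundle of $fT$ is stably
trivial and has rank $c>p$, so it is trivial over the meridian. Its sphere bundle
over the meridian gives a map $S^p\times S^{c-1}\to X$. Since $(p+1)+n<m$, general
position allows us to extend this map to
$$Z=(S^p\times S^{c-1})\cup(D^{p+1}\times *).$$
Both $Z$ and $X$ are simply connected. The reduced homology of $Z$ is freely
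generated by $u\times S^{c-1}$ and $S^p\times S^{c-1}$. For $0<i<m-1$ the Thom
isomorphism gives
$$H_i(X)\cong H_{i+1}(S^m,X)\cong H_{i+1-c}(T),$$
and here a cycle in $T$ corresponds to the normal sphere bundle over it. In degrees
below $q$ the homology of $T$ is that of the meridian. So $Z\to X$ is an isomorphism
on $H_i$ for $i<q+c-1$, in particular for $i\le q+1$. By Whitehead's theorem it is an
isomorphism on $\pi_i$ for $i\le q$. It remains to note that $Z$ retracts onto
$u\times S^{c-1}$, on which our map is $\mu$. $\square$

\medskip
{\bf Proof} of Lemma 3 consists of three steps.

\smallskip
{\it Step 1. A normal field on the parallel.} Let $Y$ be the normal sphere bundle of
$fT$ restricted to the parallel. Consider the exact sequence
$$\pi_q(Y)\to\pi_q(S^q)\to\pi_{q-1}(S^{c-1})\to\pi_{q-1}(Y).$$
The composition of the last map with $\pi_{q-1}(Y)\to\pi_{q-1}(X)$ is $\mu_*$, so the
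last map is injective by Lemma~4. Hence the first map is surjective, and $Y$ has a
section. (This is modelled on Massey's argument [11] for the normal bundle of a
knot.) Since $p<c$, the section extends over the meridian. We obtain a unit normal
field on a neighborhood $N\subset T$ of the union of the meridian and the parallel.

\smallskip
{\it Step 2. A solid torus.} We construct an embedding $F:U\to S^m$ such that
$$F=f\ \text{ in $T$ near the meridian and the parallel},\qquad
F(\Int U)\cap fT=\varnothing. \eqno(3)$$

First we define $F$ near $A=(D^{p+1}\times v)\cup(u\times S^q)$. Pushing along the
normal field extends $f|_N$ to an embedding $F$ of a thin collar of $N$ in $U$, which
meets $fT$ only in $fN$. We have $2(p+1)<m$ and $(p+1)+n<m$. So by general position,
after making the collar thinner, we can extend $F$ over $D^{p+1}\times v$ as an
embedded disc whose interior misses $fT$. This disc is the {\it web} of [2]. Near its
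boundary, the derivatives of $F$ along $S^q$ give a $q$-frame field in the normal
bundle of the web. This field extends over the web, because $V_{m-p-1,q}$ is
$(c-2)$-connected and $p\le c-2$. Thicken the web in these $q$ directions.

Now $F$ is defined near $A$, is injective on $A$, and is an immersion at the points
of $A$. Hence it embeds some open neighborhood $O$ of $A$ in $U$. If $O$ is small
enough, then $F=f$ on $O\cap T$ and $F(O-T)\cap fT=\varnothing$.

The set $U-A=(D^{p+1}-u)\times(S^q-v)$ is diffeomorphic to a closed half-space, and
$U-O$ is a compact subset of it. The flow of a suitable compactly supported inward
vector field pushes the half-space into itself and off this subset. This gives an
embedding $\rho:U\to O$ that is the identity near $A$ and sends $\Int U$ into
$\Int U$. Replacing $F$ by $F\rho$, we obtain (3).

\smallskip
{\it Step 3. Splitting off the sphere.} The complement of the meridian and the
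parallel in $T$ is a copy of $\R^n$. By (3) it contains a round ball $B$ such that
$F=f$ on a neighborhood of $T-\Int B$ in $T$. Take a collar $T\times[0,3]\subset U$
with $T\times0=T$. Then $U'=U-T\times[0,2)$ is a copy of $U$. By (3) the set
$$fB\cup F(\partial B\times[0,1]\cup B\times1)$$
is an embedded sphere disjoint from $FU'$. Parametrize it as the double of $B$, and
call this embedding $g$. The handle $F(B\times[1,2])$ joins it to $F(\partial U')$.
The connected sum $F|_{U'}\#g$ along this handle is
$$fB\ \cup\ F(\partial B\times[0,2])\ \cup\ F\bigl((T-\Int B)\times2\bigr).$$
Lowering the last piece through the collar to level $0$ is an isotopy from this
embedding to $f$, again by (3). All corners here lie in the collar over a
neighborhood of $\partial B$, where $F=f$ at level $0$. We round them invariantly
under the rotations of $B$, so that the isotopy also respects the parametrizations.
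$\square$

\bigskip

\noindent[1] E. Brieskorn, Invent. Math. 2 (1966), p. 1--14.

\noindent[2] M. Cencelj, D. Repov\v s and M. Skopenkov, Russian Math. Surveys 62:5
(2007), arXiv:0803.4285.

\noindent[3] M. Cencelj, D. Repov\v s and M. Skopenkov, Sb. Math. 203:11 (2012),
p. 1654--1681, arXiv:0811.2745.

\noindent[4] D. Crowley, S. Ferry and M. Skopenkov, The rational classification of
links of codimension $>2$, arXiv:1106.1455.

\noindent[5] T. Ekholm and A. Sz\H ucs, Geometric formulas for Smale invariants of
codimension two immersions, arXiv:math/0002076.

\noindent[6] B. Fresse, V. Turchin and T. Willwacher, On the rational homotopy type
of embedding spaces of manifolds in $\R^n$, arXiv:2008.08146.

\noindent[7] A. Haefliger, Ann. Math. 83:3 (1966), p. 402--436.

\noindent[8] A. Haefliger, Comment. Math. Helv. 41 (1966-67), p. 51--72.

\noindent[9] P. Hilton, J. London Math. Soc. 30 (1955), p. 154--172.

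\noindent[10] J. Hughes and P. Melvin, Comment. Math. Helv. 60 (1985), p. 615--627.

\noindent[11] W. Massey, Proc. Amer. Math. Soc. 10 (1959), p. 959--964.

\noindent[12] J.-P. Serre, Ann. Math. 54 (1951), p. 425--505.

\noindent[13] A. Skopenkov, Comment. Math. Helv. 77 (2002), p. 78--124.

\noindent[14] A. Skopenkov, Classification of knotted tori, arXiv:1502.04470.

\noindent[15] M. Skopenkov, Internat. J. Math. 26:7 (2015), arXiv:1106.1878.

\end{document}
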